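# Defining-Characteristic Representations of Classical Groups and Their Restrictions to Finite Subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a classical algebraic group of large rank in any characteristic, and let $V$ be a restricted irreducible $G$-module. Suppose that $V$ is irreducible over a finite primitive subgroup $H$ which lies in no proper subgroup of positive dimension. We prove that the highest weight of $V$ has degree at most $5$, unless $H$ is of Lie type in the defining characteristic or comes from an alternating group on its smallest module. The bound $5$ is sharp, and degree greater than $2$ is possible only for a short list of families. The problem arises in the Aschbacher–Scott program on maximal subgroups of finite classical groups.

## 1 Introduction

Aschbacher's theorem [1] divides the maximal subgroups of a finite classical group into geometric subgroups and a collection $\mathcal S$ of almost quasi-simple irreducible subgroups. In large dimension the geometric case is settled in [13]. A member $H$ of $\mathcal S$ can fail to be maximal because it lies in a larger member $G$ of $\mathcal S$. This leads to the following problem, which is the starting point of Schaeffer Fry's paper [21].

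**Problem 1.** Let $\mathbb F$ be algebraically closed of characteristic $\ell\ge0$. For which almost quasi-simple groups $G$, proper subgroups $H$ and $\mathbb FG$-modules $V$ is $V|_H$ irreducible?

For alternating groups $G$ see [14]. For groups of Lie type in characteristic other than $\ell$ see [15] and [21], which treat $GL_n(q)$ and $Sp_6(2^a)$. When $G$ is of Lie type in characteristic $\ell$, one passes to the algebraic group. Its irreducible subgroups of positive dimension are studied in [4], [22], [25], [2] and [3].

This paper concerns the *finite* subgroups of a classical algebraic group. Guralnick and Tiep [9] solved the problem for symmetric powers of degree at least four. Symmetric and alternating squares are studied in [18]. Husen [10] treats alternating groups on modules of large dimension. The closest earlier work is that of Magaard, Röhrle and Testerman [19]. There $H$ is a finite classical group in cross characteristic, and the natural module of $G$ is subject to a hypothesis involving linear characters of a unipotent radical of $H$. We allow every type of subgroup and every restricted highest weight.

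Let $G$ be $SL(W)$, $Sp(W)$ or $SO(W)$ over $\mathbb F$, and put $n=\dim W$ and $r=\lfloor n/2\rfloor$. For $SO(W)$ with $\ell=2$ we take $n$ even. Let $V=L(\lambda)$ be an irreducible module for the simply connected cover of $G$, with $\lambda$ restricted (no condition if $\ell=0$). Write $\lambda=\sum\lambda_i\varepsilon_i$ in the usual coordinates, normalized by $\lambda_{r+1}=0$ for $SL(W)$. The **degree** of $V$ is
$$k=\sum_i|\lambda_i|.$$
Thus $W$ has degree $1$, the adjoint module has degree $2$, and the highest weight of $\mathrm{Sym}^kW$ has degree $k$.

**Theorem 1.1.** *There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, and let $V$ be restricted of degree $k\ge3$. Let $H<G$ be a finite subgroup which is primitive on $W$ and lies in no proper closed subgroup of positive dimension. If $V|_H$ is irreducible, then $H$ normalizes a subgroup $S$ which is irreducible on $W$, and one of the following holds:*

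1. *$S$ is quasi-simple of Lie type in characteristic $\ell$.*
2. *$S=A_m$, and $W$ is the fully deleted permutation module.*
3. *$S$ is a $p$-group of symplectic type. Either $p=2$ and $k\le5$, or $p=3$ and $k=3$.*
4. *$W$ is a Weil module for $S$. Either $S$ is a quotient of $Sp_{2m}(3)$ and $k\le5$, or $S$ is a quotient of $SU_m(2)$ and $k=3$.*
5. *$k\le5$, and $S$ is of linear, orthogonal or symplectic type over $\mathbb F_q$ with $q\in\{2,3,5\}$. Moreover $n<R^{7/4}$, where $R$ is the number of vectors in the natural module of $S$.*

*In particular, if $k\ge6$ then (1) or (2) holds.*

No bound on $k$ holds in (1) or (2). In (2), for example, the exterior powers of $W$ are irreducible over the symmetric group when $\ell\neq 2$ [20]. The constant $5$ cannot be lowered.

**Theorem 1.2.** *Let $\mathbb F=\mathbb C$ and $n=2^m$ with $m\ge4$. The normalizer of $4\circ2^{1+2m}$ in $SL(W)$ is irreducible on the module of highest weight $(3,1,1)$.*

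The application to the Aschbacher–Scott program is as follows.

**Corollary 1.3.** *Let $S$ be a finite quasi-simple group of sufficiently large order, not of Lie type in characteristic $\ell$. Let $V$ be a nontrivial irreducible $\mathbb FS$-module, and let $X$ be the smallest classical group on $V$ containing the image of $S$. Suppose that this image lies in no geometric subgroup of $X$, but does lie in a proper closed subgroup of positive dimension.*

*Then, up to a Frobenius twist, $V$ is a restricted module of degree $k\ge2$ for a classical group on an irreducible projective module $W$ of $S$. Either $k=2$, or case (2), (4) or (5) of Theorem 1.1 holds.*

For instance, only $k=2$ is possible for the exceptional groups and for $Sp_{2m}(2^a)$ with $a\ge2$. For a non-restricted weight, Theorem 1.1 applies to each factor in Steinberg's tensor product theorem.

We have not computed $n_0$, and we do not treat degree two. We also do not determine exactly which weights occur in cases (2)–(5). The proof uses the classification of finite simple groups.

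Section 2 gives a way of passing from subspaces of $W$ to submodules of $V$, and Section 3 reduces to three kinds of subgroups. Groups of Lie type are treated in Section 4. There we use the idea of [18] and [19] of finding a small submodule for a subgroup of small index. Weil modules and groups of symplectic type need a different argument, given in Section 5. Alternating groups are treated in Section 6, and Section 7 proves Theorem 1.2 and Corollary 1.3.

## 2 Some Preliminary Observations

Suppose first that the $\lambda_i$ are integers. For $SL(W)$, let $\alpha$ be the partition formed by the positive $\lambda_i$, and let $\beta$ be the partition formed by the absolute values of the negative $\lambda_i$. For the other groups put $\alpha=(|\lambda_1|,\dots,|\lambda_r|)$ and $\beta=\varnothing$. Both partitions are restricted. Put $a=|\alpha|$ and $b=|\beta|$, so that $k=a+b$. Set $s_i=1$ for $i\le a$ and $s_i=-1$ for $a<i\le k$.

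Let $L_\alpha(E)$ denote the irreducible polynomial $GL(E)$-module of highest weight $\alpha$. We use two standard results.

**(A)** [23] Let $W^+$ be the span of the first $r$ standard basis vectors, and let $U$ be the unipotent radical of its stabilizer. Then $V^U$ is irreducible for the Levi subgroup, with highest weight $\lambda$.

**(B)** [24], [6, Chapter 6] The module $L_\alpha(E)$ has the same set of weights as in characteristic zero. If $D_\alpha\ne0$ is its $(1^a)$-weight space, then $L_\alpha(E)$ is a quotient of $E^{\otimes a}\otimes_{\mathbb FS_a}D_\alpha$. The part of $L_\alpha(\bigoplus E_i)$ which is linear in each of $E_1,\dots,E_a$ is $E_1\otimes\dots\otimes E_a\otimes D_\alpha$.

**Lemma 2.1.** *Let $r\ge4$. If $k\ge r/2$, then $\dim V\ge2^{r/4}$. If $k<r/2$, then*
$$\dim V\ge(n-2k)^k/k!\ge(n/2k)^k.$$

*Proof.* A half-integral $\lambda$ has $k\ge r/2$ and at least $2^{r-1}$ Weyl conjugates. So let $\lambda$ be integral. After a graph automorphism we may assume $\lambda_r\ge0$.

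For $Sp(W)$ and $SO(W)$, results (A) and (B) give a weight with exactly $\min(k,r)$ nonzero coordinates. For $SL(W)$ they give a weight with exactly $\min(a,r)$ positive coordinates, and likewise for $b$ and negative coordinates. Counting Weyl conjugates gives the first bound.

If $k<r/2$, there is a weight with $a$ coordinates $1$, $b$ coordinates $-1$ and the others $0$. Its conjugates give the second bound. ∎

For the rest of this section assume that $k<r/2$, and that $G\ne SO(W)$ if $\ell=2$.

Consider tuples $(w_1,\dots,w_k)$ with $w_i\in W$ for $i\le a$ and $w_i\in W^*$ for $i>a$. Call such a tuple **admissible** if

- its members in $W$ are linearly independent, as are its members in $W^*$; and
- distinct members are orthogonal, for the form of $G$ or for the pairing of $W$ with $W^*$.

Let $T\subseteq W^{\otimes a}\otimes W^{*\otimes b}$ be the span of the corresponding pure tensors.

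A family of nonzero subspaces $W_1,\dots,W_k$ is **separated** if every choice of nonzero $w_i\in W_i$ is admissible. When there is a form, we also require each $W_i$ to be totally isotropic or nondegenerate.

The main example is as follows. Let $\chi_1,\dots,\chi_k$ be linear characters of an $\ell'$-subgroup of $G$ which occur in $W$. We write characters additively, and suppose that $\chi_i\ne\pm\chi_j$ for $i\neq j$. Take the eigenspace $W_{\chi_i}$ for $i\le a$, and the dual summand of $W^*$ for $i>a$. We call this the family *attached* to the $\chi_i$.

**Lemma 2.2.** *There is a $G$-homomorphism $\pi:T\to V$ which is nonzero on every admissible pure tensor. It is injective on $W_1\otimes\dots\otimes W_k$ for every separated family whose nondegenerate members have dimension at least $3$.*

*Proof.* By Witt's theorem, the admissible tensors with all entries isotropic form one $G$-orbit, up to scalars. (For $SL(W)$ there is no isotropy condition.) Let $t_0$ be one of them.

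Suppose that $G=SO(W)$ and that an admissible tuple has $w_1$ non-isotropic. Choose $z$ orthogonal to all the $w_i$ and with the same norm as $w_1$. Replacing $w_1$ by $z$ gives a $G$-conjugate tuple. Replacing it by $w_1\pm\sqrt{-1}\,z$ gives admissible tuples with fewer non-isotropic entries. By induction, every admissible tensor lies in the submodule generated by $t_0$, and also generates a submodule containing $t_0$. So every admissible tensor generates $T$.

Let $T^+=(W^+)^{\otimes a}\otimes((W^+)^\perp)^{\otimes b}$, where the annihilator is taken in $W^*$. This is the top eigenspace of $T$ for the central torus of the Levi subgroup. It is fixed by $U$ and generates $T$. By (A) and (B) it maps onto $V^U$.

Factor $T$ by the $G$-submodule generated by the kernel of this map. The quotient has top eigenspace $V^U$, and is generated by a highest weight vector of weight $\lambda$. It therefore maps onto $V$. This defines $\pi$, and $\pi$ is nonzero on every generator of $T$.

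Finally, the subgroup of $G$ stabilizing all the $W_i$ induces at least $SL(W_i)$, $Sp(W_i)$ or $SO(W_i)$ on each $W_i$, independently. It is therefore irreducible on $\bigotimes W_i$, so the kernel of $\pi$ there is zero. ∎

**Lemma 2.3.** *Let $V|_H$ be irreducible, where $H<G$ is finite and irreducible on $W$. Let $K\le H$, and let $M\subseteq T$ be a $K$-submodule with $\pi(M)\ne0$. Then*
$$(n/2k)^k\le(n-2k)^k/k!\le\dim V\le[H:KZ(H)]\dim M.\tag{2.1}$$
*If $W'$ is a direct summand of $W|_K$ of dimension at least $2k-1$, there is such an $M$ with $\dim M\le(\dim W')^k$.*

*Proof.* The module $V$ is a quotient of the module induced from $\pi(M)$, which gives (2.1). For the last statement take $M=T\cap(W'^{\otimes a}\otimes W'^{*\otimes b})$. It contains an admissible tensor. ∎

## 3 A Basic Reduction

From now on $G$, $H$ and $V$ satisfy the hypotheses of Theorem 1.1, with $V|_H$ irreducible and $n$ large.

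By the theorem of Liebeck and Seitz [17, Theorem 1], $H$ normalizes a subgroup $S$ which is irreducible on $W$ and is of one of two kinds:

- a quasi-simple normal subgroup of $H$; or
- a $p$-group of symplectic type, with $p\ne\ell$ and $n=p^m$. This means $p^{1+2m}$ of odd exponent $p$, or $2^{1+2m}_\pm$, or $4\circ2^{1+2m}$.

If $S$ fixes a form on $W$, then $G\ne SL(W)$.

We exclude cases (1) and (2) of the theorem. Since $n$ is large, $S$ is neither sporadic nor an exceptional covering group. In the symplectic-type case we replace $H$ by the finite group $N_G(S)$.

**Proposition 3.1.** *We have $k<r/2$. If $S$ is of Lie type and rank $l$, then $k=O(l)$. If $S/Z(S)=A_m$, or if $S$ is of symplectic type with $n=p^m$, then $k=O(m)$.*

*Proof.* We use $\dim V\le|H/Z(H)|^{1/2}$. For Lie type over $\mathbb F_q$ we have $\log|H/Z(H)|=O(l^2\log q)$, while $\log n\ge cl\log q$ for an absolute $c>0$ [16]. The same estimates hold for symplectic type, with $(m,p)$ in place of $(l,q)$. For alternating groups $n\ge m(m-5)/2$, by [12] and [26].

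In each case $\log|H/Z(H)|=o(n)$, so Lemma 2.1 gives $k<r/2$. It then gives $2^k\le\dim V$, so $k=O(\log|H/Z(H)|)$. Hence $n/2k\ge n^{1/4}$, and one more application of Lemma 2.1 proves the stated bounds. ∎

If $\ell=2$ and $G=SO(W)$, then $V$ is the restriction of the $Sp(W)$-module with the same highest weight [22, Table 1]. In that case we replace $G$ by $Sp(W)$. All of Section 2 now applies.

## 4 Restrictions to Groups of Lie Type

Let $S$ be of Lie type over $\mathbb F_q$, where $q=p^f$ and $p\ne\ell$. We regard $W$ as a module for the simply connected group. Note that $[H:SZ(H)]=O(l\log q)$.

### 4.1 Bounded rank

**Proposition 4.1.** *For each rank, $q$ is bounded.*

*Proof.* Fix the rank and let $q$ be large. Then $k$ is bounded. The constants below depend only on the rank.

For the following types, [16] gives $n\ge cq^e$, while $|S|\le q^d$.

| type | $A_1$ | ${}^2B_2$ | ${}^2G_2$ | $G_2$ | ${}^2F_4$ | $F_4$, $q$ even |
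|---|---|---|---|---|---|---|
| $e$ | $1$ | $3/2$ | $2$ | $3$ | $11/2$ | $11$ |
| $d$ | $3$ | $5$ | $7$ | $14$ | $26$ | $52$ |

In each case $3e>d/2$, which contradicts Lemma 2.1.

Next let $S=Sp_{2m}(q)\cong\Omega_{2m+1}(q)$, with $q$ even and $m\ge2$. The stabilizer $P$ of a singular point has index $O(q^{2m-1})$ and an abelian radical. Choose a nontrivial character $\chi$ of this radical occurring in $W$. Its $P$-orbit has length $D\ge cq^{2m-2}$ and contains all nonzero scalar multiples of $\chi$.

Let $K=P_\chi$, and let $M$ be the tensor product of the family attached to $k$ of these multiples. Then $\dim M\le(n/D)^k$, so (2.1) gives $D^{k-1}=O(q^{2m-1}\log q)$. This is false for $k\ge3$.

In all remaining types, let $Z$ be a long root subgroup, $P=N_S(Z)$ and $Q=O_p(P)$. Then $|Z|=q$, $|Q|=q^{2h+1}$ for some $h\ge1$, and $[S:P]=O(q^{2h+1})$. Every irreducible character of $Q$ which is nontrivial on $Z$ has degree $q^h$ and vanishes outside $Z$.

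Identify the characters of $Z$ with $\mathbb F_q$. The $P$-orbits are closed under multiplication by nonzero squares. So we can choose nontrivial characters $\psi_1,\dots,\psi_k$ in one orbit occurring in $W$, distinct up to sign, with $\sum s_i\psi_i=0$. For $p=2$ this is clear. For odd $p$, take a general point on the absolutely irreducible quadric $\sum s_it_i^2=0$.

Let $W_1,\dots,W_k$ be the attached family, and put $M=(\bigotimes W_i)^Q$. The character of $Q$ on $\bigotimes W_i$ is constant on $Z$ and zero elsewhere. Hence
$$0<\dim M=q^{-2h}\prod_i\dim W_i\le q^{-2h}\left(\frac{2n}{q-1}\right)^k.\tag{4.1}$$
Now $M$ is stable under $K=C_P(Z)$, which has index $O(q^{2h+2})$ in $S$. By Lemma 2.2, $\pi(M)\ne0$. So (2.1) gives $q^{k-2}=O(\log q)$, a contradiction. ∎

### 4.2 Large rank: linear characters

We may now assume that $S$ is classical, with natural module of large dimension $N$ over $\mathbb K$. Here $\mathbb K=\mathbb F_{q^2}$ for unitary groups and $\mathbb K=\mathbb F_q$ otherwise. Put $R=|\mathbb K|^N$.

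Below, $o(1)$ tends to zero as $N\to\infty$, uniformly in $q$ and $k$, and $o(k)$ means $k\cdot o(1)$. Both $k$ and $[H:SZ(H)]$ are $R^{o(1)}$. So for $K\le S$, inequality (2.1) becomes
$$n^k\le R^{o(k)}[S:K]\dim M.\tag{4.2}$$

Let $P$ be the stabilizer of a singular point (any point, for linear groups), and let $Q=O_p(P)$. For this purpose we again view $Sp_{2m}(2^f)$ as $\Omega_{2m+1}(2^f)$.

The linear characters of $Q$ form a $\mathbb K$-space $\Lambda$ on which $P$ acts linearly. It is the natural module, or its dual, for the classical factor of the Levi subgroup. Both $[S:P]$ and $|\Lambda|$ are at most $R$.

By Witt's theorem, the $P$-orbit of any nonzero $\chi\in\Lambda$ has three properties:

- It has length $R^{1-o(1)}$.
- It is closed under multiplication by $\mathbb K^\times$.
- For $1\le t\le N/4$ it contains an affine subspace $\chi+\Lambda_0$, with $\dim\Lambda_0=t-1$ and $\chi\notin\Lambda_0$.

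For the last property, take $\Lambda_0$ totally singular and orthogonal to $\chi$. For $\Omega_{2m+1}(2^f)$, take the functionals defined by a suitable totally singular subspace of $\ker\chi$.

**Proposition 4.2.** *If a nontrivial linear character of $Q$ occurs in $W$, then case (5) of Theorem 1.1 holds.*

*Proof.* Let $\chi$ be such a character, and put $d=\dim W_\chi$. Then $d\le nR^{-1+o(1)}$.

Put $e=(|\mathbb K|-1)/\gcd(2,q-1)$. By the properties above, the orbit of $\chi$ contains $e|\mathbb K|^{t-1}$ characters which are distinct up to sign and lie in a $t$-dimensional subspace. Suppose this number is at least $k$. Let $M$ be the tensor product of the family attached to $k$ of them, and let $K\le P$ fix the subspace pointwise. Then $[S:K]\le R^{t+1}$ and $\dim M=d^k$. So (4.2) gives
$$k-o(k)\le t+1.$$

This is impossible if $t+1\le5k/6$. For $k\ge6$ we may take $t=1+\lceil\log_2k\rceil$. If $e\ge3$, we may take $t=1$ for $k=3$ and $t=2$ for $k=4,5$. Therefore $k\le5$ and $e\le2$. That is, $|\mathbb K|\in\{2,3,5\}$.

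If $d\ge2k-1$, then Lemma 2.3 with $W'=W_\chi$ and $K=P_\chi$ gives $k-o(k)\le2$, which is false. So $d\le8$. Taking any $k$ members of the orbit which are distinct up to sign, we get $n^k\le R^{k+1+o(1)}$. Hence $n\le R^{4/3+o(1)}$. ∎

### 4.3 Large rank: no linear characters

Suppose now that no nontrivial linear character of $Q$ occurs in $W$. Then $Q$ is nonabelian, so $S$ is unitary, or symplectic with $q$ odd.

Let $U$ now denote a maximal totally isotropic subspace of the natural module of $S$. Let $U_0\le U$ have dimension $t$, and put $E=U_0^\perp/U_0$. The pointwise stabilizer of $U_0$ is
$$J(U_0)=Q(U_0)\rtimes S(E),$$
where $Q(U_0)$ is its unipotent radical and $S(E)$ is $Sp(E)$ or $SU(E)$. Its index is at most $R^t$.

Put $A(U_0)=Z(Q(U_0))$ and $A=A(U)$. The characters of $A(U_0)$ correspond to symmetric or Hermitian forms on $U_0$, compatibly with restriction. Our assumption says:

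$$Q(\langle u\rangle)\text{ acts trivially on the fixed space of }A(\langle u\rangle),\text{ for all }0\ne u\in U.\tag{4.3}$$

Let $B$ be a form on $U$ occurring in $W$. By (4.3), $B(u,u)=0$ implies $B(u,U)=0$. So $B$ is anisotropic modulo its radical. Let $\rho$ be the largest rank of such a form. Then $\rho=1$, or else $\rho=2$ and $S$ is symplectic.

**Lemma 4.3.** *We have $n\le R^{5\rho/6+o(1)}$. If $\rho=1$, then $W$ is a Weil module.*

*Proof.* Take $t=\rho$, and a nondegenerate form $B$ on $U_0$ occurring in $W$. The group $Q(U_0)$ has a unique irreducible representation $\omega$ over $B$. It has degree $|E|^{\rho/2}$ and extends to $J(U_0)$ as a Weil representation [5]. The characters of $A$ on $\omega$ have rank $\rho$.

Write $W_B=\omega\otimes M'$, where $M'$ is an $S(E)$-module. If $S(E)$ acted nontrivially on $M'$, then so would $A\cap S(E)$, and a form of rank greater than $\rho$ would occur in $W$. So $W_B$ is a direct sum of copies of $\omega$.

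Lemma 2.3 with $W'=\omega$ gives $n^k\le R^{\rho+\rho k/2+o(k)}$. This proves the bound, since $k\ge3$. By [8, Theorems 2.1 and 2.7], every nontrivial irreducible module other than a Weil module has dimension at least $R^{1-o(1)}$. The second statement follows. ∎

**Proposition 4.4.** *If $\rho=2$, then case (5) of Theorem 1.1 holds.*

*Proof.* By Lemma 4.3 it suffices to show that $k\le5$ and $q\le5$. Here $S=Sp_{2m}(q)$ with $q$ odd.

Let $2\le t=o(m)$. Every form on $U_0$ which has rank two and is anisotropic modulo its radical occurs in $W$. Up to sign, there are $q(q-1)^2/4$ such forms for each radical of codimension two.

Suppose that $B_1,\dots,B_k$ are such forms, distinct up to sign, and let $W_1,\dots,W_k$ be the attached family. Let $X_i$ be $U_0/\mathrm{rad}\,B_i$ with the form $s_iB_i$. Put $X=X_1\perp\dots\perp X_k$, and let $x:U_0\to X$ be the diagonal map.

By (4.3), $Q(U_0)$ acts on $W_i$ through the Heisenberg group of the symplectic space $X_i\otimes E$. So $\bigotimes W_i$ is the tensor product of an $Sp(E)$-module with the Weil representation attached to $X\otimes E$. The group $Q(U_0)$ acts through $x\otimes1$.

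Let $I$ be a totally isotropic subspace of $x(U_0)^\perp$. Then $I\otimes E$ lifts canonically to an abelian subgroup of the Heisenberg group. This subgroup is normalized by $Sp(E)$ and centralized by the image of $Q(U_0)$. Its fixed space $M$ is therefore a nonzero $J(U_0)$-submodule, and
$$\dim M=|E|^{-\dim I}\prod_i\dim W_i.$$
Since $|E|=R^{1-o(1)}$, Lemma 2.2 and (4.2) give
$$\dim I\le t+o(k).\tag{4.4}$$

We can always choose $I$ of dimension at least $\lfloor(2k-t-1)/2\rfloor$. This contradicts (4.4) in each of the following cases:

- $6\le k\le39$, taking $t=3$;
- $k\ge40$, taking $t=2+\lceil\log_9k\rceil$;
- $k=5$ and $q\ge7$, taking $t=2$.

Next let $k=4$ and $q\ge7$, and take $t=2$. Fix $0\ne u\in U_0$, and choose the forms so that the values $s_iB_i(u,u)$ are $1,1,-1,-1$. This is possible because $q(q-1)/2$ anisotropic forms take any given nonzero value at $u$. Now $X$ is split, and $x(u)$ lies in a totally isotropic $4$-space. That $4$-space meets $x(U_0)^\perp$ in dimension at least $3$, contradicting (4.4).

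Finally let $k=3$ and $q\ge7$. Every nontrivial character of $Z=Z(Q)$ occurs in $W$. Let $n_1\le n_2$ be the multiplicities for the two square classes, so that $n_1+n_2\le2n/(q-1)$.

Choose nontrivial $\psi_1,\psi_2,\psi_3$, distinct up to sign, with $\sum s_i\psi_i=0$. After scaling, at least two of them have multiplicity $n_1$. The attached family then satisfies
$$\prod_i\dim W_i\le n_1^2n_2\le\left(\frac n{q-1}\right)^3.$$
As in (4.1), $V^Q$ has a nonzero $Sp_{2m-2}(q)$-submodule of dimension at most $q^{2-2m}(n/(q-1))^3$.

We have $P/Q=GL_1(q)\times Sp_{2m-2}(q)$, and the first factor is abelian. So $V^Q$ has a nonzero $P$-submodule satisfying the same bound. Inducing it to $H$, and using $[H:SZ(H)]\le2f$, we obtain
$$(1-o(1))\frac{n^3}6\le2f\cdot\frac{q^{2m}}{q-1}\cdot q^{2-2m}\left(\frac n{q-1}\right)^3.$$
Thus $(1-o(1))(q-1)^4\le12fq^2$. But $(q-1)^4\ge25fq^2$ for all odd $q\ge7$, a contradiction. ∎

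## 5 Weil Modules and Subgroups of Symplectic Type

In this section we construct an endomorphism which commutes with $H$. It comes from a group acting on tensor powers of a Weil representation. Such commuting actions are well known; see [5] for dual pairs and [7] for groups of symplectic type.

### 5.1 A common description

We treat three cases together:

- **(S)** $W$ is a Weil module for $Sp_{2m}(q)$, with $q$ odd and $m$ large.
- **(U)** $W$ is a Weil module for $SU_N(q)$, with $m=\lfloor N/2\rfloor$ large.
- **(E)** $S$ is of symplectic type and $n=p^m$.

Put $\mathbb K=\mathbb F_q$, $\mathbb F_{q^2}$ or $\mathbb F_p$, respectively. A bar denotes unitary conjugation in (U) and the identity otherwise. We may adjust $H$ by scalars and pass to a finite cover, since this does not affect irreducibility. Then $H$ acts on a space $\Omega$ with the following properties.

**(W1)** There is a decomposition $\Omega=\bigoplus_{x\in L}\Omega_x$, indexed by a $\mathbb K$-space $L$. An abelian $p$-subgroup $A\le H$ acts on $\Omega_x$ by a character which is identified with the tensor $x\otimes\bar x$.

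**(W2)** A group $\mu\le\mathbb K^\times$ acts on $\Omega$, with $\zeta\Omega_x=\Omega_{\zeta x}$. For some character $\theta$ of $\mu$, the module $W$ is a subquotient of the $\theta$-coinvariants of $\Omega$. It has the same nontrivial $A$-eigenspaces as those coinvariants.

**(W3)** A group $\Gamma\le GL_k(\mathbb K)$ acts on
$$\widetilde\Omega=\Omega^{\otimes a}\otimes\Omega^{*\otimes b}=\bigoplus_{\mathbf x\in L^k}\Omega_{\mathbf x},$$
with $g\Omega_{\mathbf x}=\Omega_{g\mathbf x}$. It contains the monomial group $\Sigma=\mu\wr(S_a\times S_b)$, which acts in the obvious way up to scalars. The group $H$ normalizes $\Gamma$, and acts on it by field automorphisms fixing $\theta$.

In case (S), $\Omega$ is the space of functions on $L=\mathbb K^m$, and $A$ is the radical of the Siegel parabolic subgroup. We have $\mu=\{\pm1\}$, and $\Gamma$ is the orthogonal group of the form $\sum s_it_i^2$. An automorphism of $S$ which stabilizes $W$ is a product of an inner and a field automorphism. Note that $b>0$ forces $q\equiv3\pmod4$, since otherwise $W$ is self-dual.

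In case (U), $\Omega$ is the Weil representation of $GU_N(q)$, extended by field automorphisms. We have $L=\mathbb K^m$, and $\dim\Omega_x$ is $1$ or $q$. The group $A$ is as in Section 4.3, and $\mu$ has order $q+1$. We identify $\Omega^*$ with $\Omega$, and accordingly read all $s_i$ as $1$ in this case. The group $\Gamma=GU_k(q)$ acts through the Weil representation of $GU_{Nk}(q)$.

In case (E), $\Omega=W$ is the space of functions on $\mathbb F_p^m$, and $\mu=1$. The normalizer of $S$ lies in the group generated by scalars, affine substitutions, quadratic phases and the Fourier transform. For $p=2$, phases with fourth roots of unity are included.

- For odd $p$, let $L=\mathbb F_p^{m+1}$. Label the point $y$ by $x=(1,y)$, and put $\Omega_x=0$ for other $x$. Let $A$ consist of the phases of degree at most two. Let $\Gamma$ be the group of isometries of $\sum s_it_i^2$ which fix the all-ones vector.
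- For $p=2$, choose coordinates in which $S$ is the central product of the standard $2^{1+2(m-1)}_+$ and a group acting on the last coordinate. Let $L=\mathbb F_2^{m-1}$ record the first $m-1$ coordinates, and let $A$ consist of the $\pm1$-valued quadratic phases on $L$. Let $\Gamma$ preserve the function $\sum s_it_i\bmod4$ on $\{0,1\}^k$, and fix the all-ones vector.

For either parity of $p$, the group $\Gamma$ acts by linear substitutions. It commutes with each of the listed generators.

**Lemma 5.1.** *There are linearly independent $x_1,\dots,x_k\in L$ with all $\Omega_{x_i}\ne0$.*

*Proof.* If $m$ is bounded, we are in case (E) with $p$ large. Then $|H/Z(H)|\le p^{2m^2+3m}$, and Lemma 2.1 gives $k\le m+1=\dim L$.

Let $m$ be large. The stabilizer of the decomposition in (W1) has index $n^{m/2+o(m)}$ in $H$. Choose $k$ pairwise non-proportional labels $x$ in a subspace of dimension $O(\log k)$. Their pointwise stabilizer $K$ also has index $n^{m/2+o(m)}$. The corresponding summands of $W$ give a separated family, whose members have dimension $n^{o(1)}$. So (2.1) gives $k\le m/2+o(m)$. ∎

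### 5.2 An endomorphism

For $g\in\Gamma$, let $\mathcal K(g)$ be the orbit of $g$ under conjugation by $\Sigma$ and under field automorphisms.

**Proposition 5.2.** *There is no $g\in\Gamma\setminus\Sigma$ with*
$$\mathcal K(g)\cap\Sigma g=\{g\}.\tag{5.1}$$

*Proof.* Take $\mathbf x$ as in Lemma 5.1, and let $\nu=\sum s_ix_i\otimes\bar x_i$ be the character of $A$ on $\Omega_{\mathbf x}$. This tensor has rank $k$. Hence every tuple with character $\nu$ is linearly independent, and $\Sigma$ acts freely on these tuples. Moreover, $\nu$ does not occur in any tensor product of fewer than $k$ copies of $W$ and $W^*$.

Put $Y=L_\alpha(W)\otimes L_\beta(W^*)$. As a $G$-module, it has $V$ as a composition factor. By (A), the weights of degree $k$ have the same multiplicities in $Y$ as in $V$. So every other composition factor has smaller degree.

A simple module of degree $k'<k$ is a composition factor of a tensor product of $k'$ copies of $W$ and $W^*$, because the corresponding Weyl character occurs there. It follows that $\dim V_\nu=\dim Y_\nu$.

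Let $D=D_\alpha\otimes D_\beta$. Make it a $\Sigma$-module using $\theta^{\pm1}$, so that
$$Y'=\widetilde\Omega\otimes_{\mathbb F\Sigma}D$$
is obtained by first taking the coinvariants in (W2) and their analogues for $\Omega^*$, and then tensoring over $S_a\times S_b$. Functors on vector spaces preserve injections and surjections. So by (W2) and (B), $Y$ is an $H$-subquotient of $Y'$.

The space $Y'_\nu$ is the direct sum of the spaces $\Omega_{\mathbf y}\otimes D$, one for each $\Sigma$-orbit of tuples $\mathbf y$ with character $\nu$. By the last part of (B), $Y_\nu$ has the same dimension. Therefore $V$ occurs exactly once as a composition factor of $Y'|_H$, and $\nu$ occurs in no other factor.

It follows that the submodule generated by $Y'_\nu$ has simple head $V$, and that $\nu$ does not occur in its radical. By Schur's lemma, every $H$-endomorphism of $Y'$ is scalar on $Y'_\nu$.

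Now suppose that $g$ satisfies (5.1), and put
$$z=\sum_{g'\in\mathcal K(g)}g'.$$
This operator commutes with $\Sigma$ and with $H$, so it induces an $H$-endomorphism of $Y'$.

Let $0\ne\xi\in\Omega_{\mathbf x}\otimes D$. Since the $x_i$ are independent, $g'\mathbf x\in\Sigma g\mathbf x$ holds only when $g'\in\Sigma g$. So the component of $z\xi$ belonging to the orbit $\Sigma g\mathbf x$ is $g\xi\ne0$. This orbit differs from $\Sigma\mathbf x$, because $g\notin\Sigma$. Thus $z$ is not scalar on $Y'_\nu$, a contradiction. ∎

**Lemma 5.3.** *An element $g\in\Gamma$ lies outside $\Sigma$ and satisfies (5.1) in each of the following situations.*

1. *$g$ is the identity outside a set $J$ of $j\ge3$ coordinates, and $g_{il}=\delta\cdot\delta_{il}+c_l$ for $i,l\in J$. Here $\delta=\pm1$, and $c_l\ne0$ and $(\delta+c_l)/c_l\notin\mu$ for all $l\in J$.*
2. *We are in case (S), and $g$ is the reflection in a vector $u$. Either $u$ has at least five nonzero coordinates, or it has exactly three, which are distinct up to sign and satisfy no relation $\pm u_1\pm u_2\pm u_3=0$.*

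*Proof.* In both situations $g$ is not monomial. Suppose that $g'=hg$, with $g'\in\mathcal K(g)$ and $h\in\Sigma$.

(1) The set $J$ consists of the columns of $g$ with more than one nonzero entry. So $g'$ has the same set $J$, and $h$ fixes the basis vectors outside $J$.

In each column of the $J$-block of $g$, the diagonal entry is the only entry outside a common coset of $\mu$. The same is true of $g'$. As $j\ge3$, it follows that $h$ is diagonal.

On $J$, both $g-\delta$ and $g'-\delta$ have rank one. So for distinct $i,l,l'\in J$,
$$h_{ii}g_{ii}-\delta=g'_{ii}-\delta=\frac{g'_{il}g'_{l'i}}{g'_{l'l}}=h_{ii}(g_{ii}-\delta).$$
Hence $h=1$.

(2) Suppose that $g'\ne g$. Then $h$ is a product of two distinct reflections, so the image of $h-1$ is two-dimensional and contains $u$.

A signed permutation with $h-1$ of rank two moves at most four coordinates. If it moves at least three, then it is a signed $3$-cycle, or a signed transposition times a sign change, or a product of two signed transpositions. Each possibility contradicts the hypothesis on $u$. ∎

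### 5.3 The choice of $g$

**Proposition 5.4.** *In cases (S), (U) and (E), case (3) or (4) of Theorem 1.1 holds.*

*Proof.* Write $\sigma=\sum_{l\in J}s_l$. We apply Lemma 5.3(1) with the following data.

| case | $j$ | $\delta$ | $c_l$ |
|---|---|---|---|
| (S), $p\ge5$ | $3$ | $1$ | $-2s_l/\sigma$ |
| (U), $q\ge3$ | $3$ | $1$ | $1/t$, where $t+\bar t=-3$ and $t\bar t\ne3$ |
| (U), $q=2$, $k\ge4$ | $4$ | $1$ | $1$ |
| (E), $p\ge5$ | $3$ | $-1$ | $2s_l/\sigma$ |
| (E), $p=3$, $k\ge4$ | $3$ or $4$, with $3\nmid\sigma$ | $-1$ | $2s_l/\sigma$ |
| (E), $p=2$, $k\ge6$ | $4$ or $6$, with $\sigma\equiv2\pmod4$ | $1$ | $1$ |

*Case (S).* On $J$, the element $g$ is the reflection in the all-ones vector. The ratio $(\delta+c_l)/c_l$ equals $1-\sigma s_l/2$, so we need $\sigma s_l\ne0,4$. If the signs on $J$ agree, then $\sigma s_l=3$. Otherwise $\sigma s_l=\pm1$, and $p\ge7$ because $q\equiv3\pmod4$.

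*Case (U).* With $c_l=1/t$, the matrix is unitary exactly when $t+\bar t=-j$. The ratio is $1+t$. For $j=3$ its norm is $t\bar t-2$. There are $q$ elements of trace $-3$, and at most two of them have norm $3$. So a suitable nonzero $t$ exists when $q\ge3$. For $q=2$ the ratio is $0$.

*Case (E).* The condition on the ratio is automatic, since $\mu=1$. For odd $p$, the element $g$ acts on $J$ as minus the reflection in the all-ones vector.

For $p=2$, it complements the vectors of odd weight on $J$ and fixes the others. This preserves $\sum s_it_i\bmod4$, because $\sigma\equiv2\pmod4$. A suitable $J$ exists when $k\ge6$: take six equal signs, or three equal signs and one opposite sign.

It remains to treat (S) with $p=3$.

If $q\ge27$, apply Lemma 5.3(2) to $u=(1,t,t',0,\dots,0)$ with $t\ne0,\pm1$. The conditions on $u$, including that it be non-isotropic, exclude at most eleven values of $t'$.

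If $q=9$, then $b=0$. Let $g$ act on three coordinates as the circulant matrix with first row $(-1,\,1+i,\,1-i)$, where $i^2=-1$. This matrix is orthogonal. Suppose that $g'=hg\in\mathcal K(g)$. As before, $g'$ moves the same three coordinates, and its diagonal entries there are $-1$. No off-diagonal entry of $g$ is $\pm1$, so $h=1$. Thus (5.1) holds.

If $q=3$ and $k\ge6$, choose five coordinates whose signs $s_l$ are all equal, or are divided three and two. The all-ones vector on these coordinates is non-isotropic, and Lemma 5.3(2) applies.

By Proposition 5.2, all the cases just listed are impossible. What remains is (3) and (4) of Theorem 1.1. ∎

## 6 Restrictions to Alternating Groups

Let $S=A_m$ or $2.A_m$ with $m$ large, and suppose that $W$ is not the fully deleted permutation module. We derive a contradiction. Recall that $k=O(m)$.

**Lemma 6.1.** *We have $n\le m^{20}$.*

*Proof.* Suppose not. Then $(n/2k)^k\le(m!)^{1/2}$ gives $k\le m/36$. Put $c=2k+3$. Let $C$ and $K_1$ be the commuting preimages in $S$ of $A_c$ and $A_{m-c}$, acting on complementary sets.

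Choose $y\in C$ of order $3$ or $5$, different from $\ell$. Let $U$ be a simple $K_1$-submodule of $[W,y]$. Then $\mathrm{Hom}_{K_1}(U,W)$ is a nontrivial $C$-module. Its dimension is therefore at least $c-2=2k+1$ [13, Proposition 5.3.7].

A form on $W$ induces a bilinear form, possibly zero, on this multiplicity space. A totally isotropic $k$-space in it gives a separated family of $k$ totally isotropic copies of $U$.

If $G=SL(W)$, take $a$ independent copies of $U$. In the same way, find a simple $K_1$-module $U'$ occurring at least $2k+1$ times in the socle of $W^*$. Annihilating the chosen copies of $U$ imposes at most $a$ linear conditions on $\mathrm{Hom}_{K_1}(U',W^*)$. So we again obtain a separated family.

Every element of $K_1$ is conjugate to its inverse in the corresponding symmetric group or its double cover. Hence $U^*$ is isomorphic to $U$ or to its conjugate by a transposition. So $U$ is self-dual over the preimage $K$ of $A_{m-c-2}$, and the same holds for $U'$.

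We pair the copies of $U$, and separately those of $U'$, and take a $K$-fixed tensor in each pair. At most two factors remain unpaired, and only one if $k$ is odd. This gives a nonzero $K$-submodule $M$ with $\dim M\le n^{k/2}$. By Lemma 2.2 and (2.1),
$$(n/2k)^k\le2m^{2k+5}n^{k/2}.$$
Thus $n\le m^{10}$, a contradiction. ∎

Faithful modules for $2.A_m$ have dimension exponential in $m$ [26]. So Lemma 6.1 and James's theorem [12, Theorem 5] show that $W$ is the restriction of $D^{(m-\rho,\tau)}$, where $\tau$ is a partition of a bounded integer $\rho\ge2$. In particular $W$ is self-dual, and $G\ne SL(W)$. We use the notation of [11] for Specht modules.

**Lemma 6.2.** *For $2\rho\le c\le m-\rho$, the fixed space of $A_{m-c}$ in $W$ has dimension at least $\binom{c-\rho}\rho$. If $\rho=2$ and $c=5$, it has dimension at least $5$.*

*Proof.* Consider the polytabloids whose columns of length greater than one have all their entries in $\{1,\dots,c\}$. They span a copy of $S^{(c-\rho,\tau)}$, which is fixed by $A_{m-c}$.

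Let $v$ lie in this span, and let $X$ be a $\rho$-subset of $\{1,\dots,c\}$. Let $v_X\in M^\tau$ be the part of $v$ in which the entries below the first row form $X$.

Take a tableau with lower part $t'$ on $X$, and with entries greater than $c$ at the top of each long column. The inner product of its polytabloid with $v$ is $\langle v_X,e_{t'}\rangle$. So if $v$ maps to zero in $W$, then $v_X\in(S^\tau)^\perp$ for all $X$.

For each $\rho$-subset $X\subseteq\{\rho+1,\dots,c\}$, choose a polytabloid with lower part on $X$ and with the tops of its long columns in $\{1,\dots,\rho\}$. Its $X$-part is a $\tau$-polytabloid. This is not in $(S^\tau)^\perp$, because $\tau$ is $\ell$-regular. Its $X'$-part is zero for every other such subset $X'$. This proves the first bound.

If $\rho=2$, then each $v_X$ lies in the nondegenerate line $S^\tau$. So the whole of $S^{(3,\tau)}$ embeds in $W$, and it has dimension $5$ or $6$. ∎

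Taking $c=m-\rho$ shows that $n\ge c_0m^\rho$ for a constant $c_0>0$. Suppose that the fixed space of $A_{m-c}$ has dimension at least $2k-1$. Then it contains an admissible tuple, so $V$ has a nonzero fixed vector. By (2.1),
$$(c_0m^\rho/2k)^k\le2m^c.\tag{6.1}$$

For $(\rho,k)=(2,3)$, take $c=5$. Otherwise take $c=2\rho+t$, where $t$ is least with $\binom{t+2}2\ge2k-1$. Then $t\le k-1$ and $t\le2\sqrt k$.

In all cases $c<\rho k$, so (6.1) fails for $k<100$ and large $m$. For $k\ge100$, the left side of (6.1) is at least $m^{(\rho-1-o(1))k}$, because $k=O(m)$. The right side is at most $2m^{2\rho+2\sqrt k}$, so (6.1) fails again.

Together with Propositions 4.1, 4.2, 4.4 and 5.4 and Lemma 4.3, this completes the proof of Theorem 1.1. ∎

## 7 The Case of Degree Five, and Maximality

*Proof of Theorem 1.2.* Let $H$ be the normalizer. The corresponding statement for the weights $(3,1)$ and $(2,1,1)$ is in [27].

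We use the description of the commutant in [7, Theorem 4.3]. For $m\ge4$, the algebra $\mathrm{End}_H(W^{\otimes5})$ has a basis of $2\cdot3\cdot5\cdot9=270$ operators. They are indexed by certain subspaces of $\mathbb F_2^5\oplus\mathbb F_2^5$, compatibly with the action of $S_5\times S_5$. The $120$ permutations are among them. So is the operator $\Pi$ indexed by
$$\{(x,y):x_1+x_2+x_3+x_4=0,\ \ x-y\in\langle(1,1,1,1,0)\rangle\}.$$

The stabilizer of this subspace consists of the pairs in $S_4\times S_4$ which agree modulo the Klein four-group $V_4$. It has order $96$, so the orbit has length $150$. Hence the commutant is spanned by $S_5$ and $S_5\Pi S_5$. Moreover, $V_4$ acts trivially on the image of $\Pi$.

The Specht module $S^{(3,1,1)}$ restricts to $S_4$ as $S^{(3,1)}\oplus S^{(2,1,1)}$, so it has no nonzero $V_4$-fixed vector. Its central idempotent therefore annihilates $\Pi$. Thus the $H$-endomorphisms of the $(3,1,1)$-isotypic component of $W^{\otimes5}$ all come from $\mathbb CS_5$. By Schur–Weyl duality, $L_{(3,1,1)}(W)$ is irreducible over $H$. ∎

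This group satisfies the hypotheses of Theorem 1.1. Indeed, it permutes transitively the $n^2-1$ distinct characters of $4\circ2^{1+2m}$ on $\mathfrak{sl}(W)$. So it is irreducible on $\mathfrak{sl}(W)$, and lies in no proper closed subgroup of positive dimension.

*Proof of Corollary 1.3.* Identify $S$ with its image. By [17, Theorem 1], every closed subgroup of $X$ containing $S$ is almost simple modulo scalars, with an irreducible quasi-simple normal subgroup.

Among such subgroups of positive dimension, choose $Y$ of least dimension. Then $Y^\circ$ is simple. It contains $S$, because $S$ is perfect. The module $V$ is tensor indecomposable, so it is a Frobenius twist of a restricted module.

Since $|S|$ is large and $S$ is not of Lie type in characteristic $\ell$, the group $Y^\circ$ is classical of large rank. Pull back to the corresponding group $G$ with natural module $W$, using type $C$ in place of type $B$ when $\ell=2$.

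By the minimality of $Y$, the preimage $H$ of $S$ lies in no proper closed subgroup of $G$ of positive dimension. The finite geometric subgroups of $G$ are the stabilizers of orthogonal frames and the symplectic-type normalizers. These have noncentral solvable normal subgroups, so by the first paragraph they do not contain $H$. In particular $H$ is primitive on $W$, and case (3) of Theorem 1.1 does not arise.

Finally, $k\ne1$ by the minimality of $X$. Theorem 1.1 now gives the result. ∎
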